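\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[toc,page]{appendix}
\newcommand{\E}{\mathbb E}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{When Does Delay Pay?\\ Optimal Timelines for Screening with News Utility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A buyer with news utility reacts to changes in her expectations, so a seller's profit depends on when the buyer has to participate, choose and consume. Duraj (2018) states that a monopolist who screens such a buyer on her loss aversion does best without delays and worst when all three stages are separated. We show that, under the assumptions of that paper, separating the stages can beat both alternatives. We then find the exact condition which rules this out.

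Suppose news about the good and about money carry the same weight $\mu$. With deterministic contracts, the timeline without delays is optimal for every distribution of loss aversion if and only if the Gini coefficient of the good's value is at least $1/(1+\mu)$. With arbitrary lotteries and arbitrary weights, it is optimal for every distribution if and only if the weights are equal and the Gini coefficient is at least $\max\{1/(1+\mu),\,2/(3e^{2/3}-2)\}$. We also find the threshold when only payments are random, which confirms a conjecture of that paper. Finally, we bound the factor that delay can gain. With lotteries and unequal weights the bound is exact.
\end{abstract}

\section{Introduction}

A sale often proceeds in three steps. The buyer agrees to deal with the seller, she picks a contract, and she pays and finds out how much she likes the good. An Expected Utility maximizer who does not discount is indifferent to the time between these steps. A buyer with \emph{news utility} \cite{kr} is not, because she feels gains and losses whenever her beliefs about consumption and money move.

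Duraj \cite{duraj} compares three timelines for a monopolist who does not know the buyer's loss aversion. In timeline A all steps happen at once. In timeline B the outcome is realized with delay, which exposes the buyer to a second round of news. In timeline C there is also a delay between participation and choice. The self who chooses then ignores the surprise felt by the self who agreed to participate. Theorem 1 of \cite{duraj} asserts that A is weakly more profitable than B, and B weakly more profitable than C. It assumes unit weights on news and deterministic contracts, and it is followed by the conjecture that C can become optimal once these assumptions are relaxed.

The second inequality is false. It fails in Example 1 of \cite{duraj}, and after a shift in the distribution of values timeline C also beats timeline A. Delay helps because the price of an upgrade is set by the choosing self. She may value the upgrade more than the participating self does, and the monopolist can use the difference to take back information rents.

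Our main result, Theorem \ref{thm:main}, determines when this force is harmless. The answer depends on the distribution of values only through its Gini coefficient $\rho$. With the unit weights of \cite{duraj}, timeline A is optimal for every distribution of loss aversion exactly when $\rho\ge 1/2$. The threshold rises to $0.507\ldots$ if payments may be random and to $0.520\ldots$ if quantities may be random as well. We obtain the thresholds for every common weight. We also show that, once lotteries are allowed, no value of $\rho$ protects timeline A if the two weights differ.

Two further results complete the comparison. Theorem \ref{thm:AB} shows that A beats B for all weights and all lotteries. Theorem \ref{thm:ratio} bounds the ratio of the profits in C and A. Even under the assumptions of \cite{duraj} this ratio can be arbitrarily large.

The next two subsections describe the preferences and related work. Section \ref{sec:screening} contains the model and the results, and Section \ref{sec:concl} lists what remains open. Proofs of the theorems are in the appendix.

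\subsection{Preferences}

The preferences are those of \cite{duraj}.

\paragraph{Intrinsic utility.} A buyer who gets quantity $q$ and pays $t$ has intrinsic utility $v(q)\theta-t$. The value $\theta\ge0$ has distribution $F$ with mean $m>0$ and is learned at the last stage. A \emph{contract} is a lottery over $(q,t)$ with finite means. It is independent of $\theta$ and is also resolved at the last stage. We measure quantities by $x=mv(q)$ and write
\[
X=\E[x],\qquad T=\E[t],\qquad T^+=\E[\max\{t,0\}].
\]

\paragraph{News utility.} When her beliefs change, the buyer compares the new and old distributions of $v(q)\theta$ percentile by percentile, and does the same for $-t$. Gains have weight $\mu^g>0$ in the good dimension and $\mu^m>0$ in the money dimension. Losses count $\lambda\ge1$ times as much. Before the offer she expects no trade.

The \emph{surprise effect} of accepting a contract is therefore $\mu^gX-\mu^mT-\mu^m(\lambda-1)T^+$. For a random variable $Z$ with an independent copy $Z'$, define its \emph{risk} as $\omega(Z)=\E[(Z-Z')^+]$. If the outcome is delayed, the buyer also expects a \emph{realization effect} of $-(\lambda-1)(\mu^g\omega_g+\mu^m\omega_m)$, where $\omega_g=\omega(v(q)\theta)$ and $\omega_m=\omega(t)$. The Gini coefficient of $F$ is
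\[
\rho=\omega(\theta)/m,
\]
which is $M/m$ in the notation of \cite{duraj}.

\paragraph{Decisions.} The relevant utilities are
\begin{align*}
U^A&=(1+\mu^g)X-(1+\mu^m)T-\mu^m(\lambda-1)T^+,\\
U^B&=U^A-(\lambda-1)(\mu^g\omega_g+\mu^m\omega_m),\\
U^C&=X-T-(\lambda-1)(\mu^g\omega_g+\mu^m\omega_m).
\end{align*}
In timeline $J\in\{A,B\}$ the buyer picks a contract from the menu that maximizes $U^J$, and she participates if the maximum is non-negative. In timeline C she picks a contract that maximizes $U^C$. She foresees this choice and participates if $U^B\ge0$ at that contract.

\subsection{Related Literature}

The closest paper is \cite{duraj}. The model, the wedge between the two selves and the ranking of A over B for deterministic contracts come from there. So does the idea of using payment risk as an instrument in timeline C. That paper also announces, without printing a proof, that A stays ahead of B under weaker assumptions. Masatlioglu and Raymond \cite{mr} study the static risk preference that underlies $U^C$.

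Esteban, Miyagawa and Shum \cite{ems} study nonlinear pricing when entry and choice are governed by different preferences. In their model the cause is temptation and the timing is fixed.

Ahn, Zhang and Zhang \cite{azz} show that dynamic mechanisms can extract almost all surplus from buyers who violate Expected Utility, and they discuss related results of Rivera Mora and Strack. Zhang and Zhang \cite{zz} extend the result and give an example with news utility. These constructions use many rounds of randomization. Here the buyer makes one participation decision and one choice. The gain from delay is then bounded, and the question is when it vanishes.

We use two standard tools. The first is to treat the problem of Mussa and Rosen \cite{mussa} one unit at a time, as in Wilson \cite{wilson}. The second is to test a bound on markets in which many prices earn the same profit, as in \cite{bbm}.

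\section{Screening on loss aversion}\label{sec:screening}

\subsection{Set Up}

The monopolist has constant marginal cost $c>0$. The buyer privately knows $\lambda\in[1,\bar\lambda]$, where $\bar\lambda>1$, and $\lambda$ has c.d.f.\ $G$. We call $G$ \emph{admissible} if it has a strictly positive, continuously differentiable density.

\paragraph{Assumptions.} $F$ is non-degenerate and has bounded support, so $0<\rho<1$. The function $v$ satisfies $v(0)=0$, $v'>0$, $v''<0$, $v'(0+)=\infty$ and $v'(\infty)=0$.\footnote{The last condition keeps profits finite. We do not need the growth condition on $v$ imposed in \cite{duraj}, but every $v$ that we construct satisfies it.}

\medskip
We consider three classes of contracts. In class $D$ contracts are deterministic. In class $P$ payments may be random. In class $L$ all lotteries are allowed. The model of \cite{duraj} is class $D$ with $\mu^g=\mu^m=1$ and $\bar\lambda\le2$.

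For a given class, $\Pi^J(G)$ is the supremum of expected profit in timeline $J$. As usual, the monopolist may recommend a choice to an indifferent buyer. Whenever we show that timeline C is strictly better, we use a finite menu and the conclusion holds for any tie-breaking.

\subsection{Incentive Compatibility and Individual Rationality}

Define the constants
\[
K=1+\mu^m,\qquad \gamma=\frac{1+\mu^g}{1+\mu^m},\qquad \nu=\frac{\mu^g}{\mu^m},\qquad b_A=\gamma,\qquad b_B=\gamma+\nu\rho .
\]
We describe a type by either of the increasing functions
\[
s=\frac{\mu^m(\lambda-1)}{K},\qquad k=\frac{s}{1+s}\in[0,\bar k],
\]
and we also write $G(k)$ for the c.d.f.\ of $k$. For a contract let
\[
a=\gamma X-T,\qquad r=\nu\omega_g+\omega_m,\qquad z^A=a+T^+,\qquad z^B=a+T^++r .
\]
Then
\begin{equation}\label{eq:util}
\frac{U^J}{K(1+s)}=a-kz^J\quad(J=A,B),\qquad\qquad U^C=X-T-Ksr .
\end{equation}
We have $T^+\ge T$ and, by Lemma \ref{lem:risk} in the appendix, $\omega_g\ge\rho X$. Hence
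\begin{equation}\label{eq:z}
z^J\ge b_JX\qquad(J=A,B),
\end{equation}
with equality for deterministic contracts with $t\ge0$. In every timeline a participant has $a\ge sT^+\ge0$.

The cost of $x$ is $\kappa(x)=cv^{-1}(x/m)$. It is strictly convex with $\kappa(0)=\kappa'(0)=0$. Let $S(x)=\gamma x-\kappa(x)$, and let $x^*>0$ be its maximizer. A contract earns $\E[S(x)]-a$, which is at most $S(X)-a$.

\begin{proposition}\label{prop:ic}
Consider timeline C.

1) If types $s<s'$ choose contracts with data $(X,T,r)$ and $(X',T',r')$, then $r\ge r'$ and $(X-T)-(X'-T')\ge Ks(r-r')$.

2) Let $s_1<\dots<s_n$. Suppose a menu of $n$ contracts has $r_1>\dots>r_n$ and, for $j<n$,
\begin{equation}\label{eq:ladder}
(X_j-T_j)-(X_{j+1}-T_{j+1})=K\tau_j(r_j-r_{j+1})\quad\text{with } s_j<\tau_j<s_{j+1}.
\end{equation}
Then contract $j$ is the unique choice of type $s_j$.
\end{proposition}

For 1), the two incentive constraints place $(X-T)-(X'-T')$ above $Ks(r-r')$ and below $Ks'(r-r')$. For 2), type $s$ gains $K(\tau_j-s)(r_j-r_{j+1})$ from taking contract $j$ instead of $j+1$.

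\subsection{Optimal timeline choice}

\paragraph{Timelines A and B.} For $b>0$ let
\[
\Phi_G(b)=\int_0^{x^*}\max_{k\ge0}\;G(k)\,\bigl(S'(y)-bk\bigr)^+\,dy .
\]

\begin{theorem}\label{thm:AB}
For all weights, all $G$ and each class of contracts, $\Pi^A(G)=\Phi_G(b_A)$ and $\Pi^B(G)=\Phi_G(b_B)$. In particular, lotteries do not raise profit in these timelines, and $\Pi^A(G)>\Pi^B(G)$ for every admissible $G$.
\end{theorem}

The optimal timeline is therefore A or C.

\paragraph{Timeline C.} For deterministic contracts with $t\ge0$, the willingness to pay per unit of $x$ according to $U^A$, $U^B$ and $U^C$ is
\[
\Gamma^A=\frac{1+\mu^g}{1+\mu^m\lambda},\qquad
\Gamma^B=\frac{1+\mu^g-\mu^g\rho(\lambda-1)}{1+\mu^m\lambda},\qquad
\Gamma^C=1-\mu^g\rho(\lambda-1).
\]
In timeline C, total prices are capped by $\Gamma^B$ but upgrades are priced at $\Gamma^C$. The following examples show what this can achieve.

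\paragraph{Example 1.} Let $\mu^g=\mu^m=1$, let $\lambda$ be uniform on $[1,2]$, let $v(q)=\sqrt q$, and let $F$ be uniform on $[0,1]$, so that $\rho=1/3$. These are the data of Example 1 in \cite{duraj}. Take $c=m^2/2$, so that $\kappa(x)=x^2/2$. Any other $c$ multiplies all contracts and profits by the same factor.

The virtual valuations $\Psi^J=\Gamma^J+(\lambda-1)\,d\Gamma^J/d\lambda$ are $\Psi^A=4/(1+\lambda)^2$ and $\Psi^B=(1+\rho)\Psi^A-\rho$. Both are positive and decreasing, so $\Pi^J=\frac12\int_1^2(\Psi^J)^2d\lambda$. This gives\footnote{For general $c$ and $m=1/2$, $\Pi^A=19/(648c)$. The value printed in \cite{duraj} is smaller.}
\[
\Pi^A=\tfrac{19}{81}<0.2346,\qquad \Pi^B=\tfrac{257}{1458}<0.1763 .
\]
In timeline C offer $(x,t)=(0.9,\,0.65)$ and $(0.36,\,0.2)$. Since $\Gamma^C(3/2)=5/6$, types below $3/2$ choose the first contract and types above it choose the second. Everybody participates, because $\Gamma^B(3/2)=11/15$ and $\Gamma^B(2)=5/9$. The profit is $0.1901>\Pi^B$.

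\paragraph{Example 2.} Now let $F$ be uniform on $[1,2]$, so that $\rho=1/9$, and again take $c=m^2/2$. Then $\Pi^A$ is still $19/81$. Offer $(0.81,\,0.623)$ and $(0.45,\,0.283)$ in timeline C. The types split at $3/2$ because $\Gamma^C(3/2)=17/18$. Everybody participates, because $\Gamma^B(3/2)=7/9$ and $\Gamma^B(2)=17/27$. The profit is $0.23835>\Pi^A$.

\medskip
Both examples satisfy the assumptions of Theorem 1 in \cite{duraj}. The argument given there bounds $\Pi^C$ by the profit that timeline B would earn if $\lambda$ were observable. That bound is valid, but it exceeds $\Pi^B$.

\paragraph{Optimal timeline.} Say that timeline $J$ \emph{dominates} C if $\Pi^J(G)\ge\Pi^C(G)$ for every admissible $G$. Let
\[
\rho_D=0,\qquad \rho_P=0.507\ldots,\qquad \rho_L=\frac{2}{3e^{2/3}-2}=0.520\ldots,
\]
where $\rho_P$ is the unique root in $(0,1)$ of
\begin{equation}\label{eq:rhoP}
\ln\frac{(1+\rho)^2}{\rho(2+\rho)}+\frac{2}{1-\rho}\ln\frac{2(2+\rho)}{3(1+\rho)}=1 .
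\end{equation}

\begin{theorem}\label{thm:main}
Fix $v$, $c$, $\bar\lambda$ and a class $\mathcal K\in\{D,P,L\}$.

1) Let $\mu^g=\mu^m=\mu$. Timeline A dominates C if and only if
\[
\rho\ \ge\ \max\Bigl\{\frac1{1+\mu},\ \rho_{\mathcal K}\Bigr\}.
\]
Timeline B dominates C if and only if $\mathcal K=D$ and $\mu\rho\ge1$.

2) Let $\mu^g<\mu^m$, or let $\mu^g>\mu^m$ and $\mathcal K\ne D$. Then for every $F$ there is an admissible $G$ under which C is strictly more profitable than A and B.

3) Let $\mathcal K=D$. Timeline A dominates C for every $F$ if and only if $\bar\lambda\mu^m\le\mu^g$.
\end{theorem}

Under the assumptions of \cite{duraj}, part 1) says that B never dominates C, and that A dominates C exactly when $\rho\ge1/2$. This condition fails for every $F$ with a non-decreasing hazard rate.\footnote{For such $F$ we have $\int_z^\infty(1-F)\le m(1-F(z))$, strictly near the top of the bounded support. Multiplying by $1-F(z)$ and integrating gives $m/2<\int_0^\infty(1-F)^2=m(1-\rho)$.}

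The theorem also shows that each relaxation in the conjecture of \cite{duraj} matters by itself. For $1/2\le\rho<\rho_P$, timeline A dominates C with deterministic contracts but not with random payments. For every $\rho\ge1/2$, it stops dominating as soon as $\mu^m$ is raised above $\mu^g$.

The two terms in the threshold have different sources. With equal weights, $\Gamma^C\le\Gamma^A$ holds for all types exactly when $\rho\ge1/(1+\mu)$. Below this level the choosing self overpays for upgrades, and a long enough sequence of upgrades covers the cost of securing participation. The term $\rho_{\mathcal K}$ comes from menus in which added risk makes all contracts look almost alike to the choosing self. Different types can then be steered to different quantities without being paid for it. The cost is that the participating self dislikes the risk. The main step of the proof shows that no menu can beat timeline A when both devices fail.

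With unequal weights the monopolist has a simpler device. A small change in quantity, priced so that the choosing self is nearly indifferent, transfers surplus away from the participating self. Almost all rents of nearby types can be removed in this way.

\paragraph{The value of delay.} Let $\beta=\nu\rho/\gamma$. With equal weights, $\beta=\rho$.

\begin{theorem}\label{thm:ratio}
1) For all weights, all $v$ and $G$, and each class,
\[
\Pi^C(G)\le(1+\beta)\ln\Bigl(1+\frac1\beta\Bigr)\,\Pi^A(G).
\]

2) In the cases of Theorem \ref{thm:main}, part 2), and for every $F$, this factor is the supremum of $\Pi^C/\Pi^A$ over $v$ and admissible $G$.

3) For fixed equal weights and each class, that supremum is $(1+o(1))\ln(1/\rho)$ as $\rho\to0$.
\end{theorem}

Thus, when the value of the good is nearly certain, insisting on timeline A can cost the monopolist almost all of her profit.

\section{Conclusions}\label{sec:concl}

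Delay between participation and choice is a screening instrument, even with deterministic contracts and symmetric news utility. We have characterized when it is useless for every distribution of loss aversion. The characterization covers all weights when lotteries are allowed, and all weights with $\mu^g\le\mu^m$ when they are not.

For deterministic contracts with $\mu^m<\mu^g<\bar\lambda\mu^m$ we know less. The proof shows that $\Gamma^C\le\Gamma^A$ on $[1,\bar\lambda]$ is sufficient for A to dominate C, and that dominance fails for small $\rho$. We have not found the exact boundary. For equal weights we have determined the largest gain from delay only above the threshold, where there is none, and asymptotically as $\rho\to0$. Our results do not address the auction model of \cite{duraj}.

\begin{appendices}

\section{Auxiliary Results}

\paragraph{Attainable risks.}

\begin{lemma}\label{lem:risk}
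1) $\rho X\le\omega_g\le X$, and $\omega_g=\rho X$ if $x$ is deterministic. For $X>0$, every value in $[\rho X,X)$ is attained by a non-negative $x$ with mean $X$ and finite support.

2) $T^+\ge\max\{T,(T+\omega_m)/2\}$. Conversely, given $T>0$ and $w\ge0$, there are finite payment lotteries with mean $T$ and risk $w$ whose $T^+$ is arbitrarily close to $\max\{T,(T+w)/2\}$. If $w<T$ one can have $T^+=T$.
\end{lemma}

\begin{proof}
1) We have $\omega_g=\E[(x\theta-x'\theta')^+]/m$. Jensen's inequality conditional on $(\theta,\theta')$ gives the lower bound, and $x'\theta'\ge0$ gives the upper bound. If $x=X/p$ with probability $p$ and $x=0$ otherwise, then $\omega_g=X(p\rho+1-p)$.

2) If $t$ has c.d.f.\ $N$, then
\[
\omega_m=\int N(1-N)\le\int_{-\infty}^0N+\int_0^\infty(1-N)=2T^+-T .
\]
For $w<T$, charge $T/p$ with probability $p=1-w/T$ and zero otherwise. For $w\ge T$, take $0<\delta\le w/2$, $Q=(T+w)/2+\delta$ and $p=2\delta/(w+2\delta)$. Charge $Q/p$ and $-(Q-T)/p$ with probability $p$ each, and zero otherwise. The mean is $T$, the risk is $(2Q-T)(1-p)=w$, and $T^+=Q$.
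\end{proof}

\paragraph{An upper bound on profit.} Fix a menu in any timeline. Let $\mathcal P$ be the set of participating types whose contract has $X>0$. It need not be an interval. A \emph{chain} is a finite sequence $k_1<\dots<k_n$ in $\mathcal P$. We put $k_0=0$ and index the chosen contracts accordingly.

\begin{lemma}\label{lem:area}
Let $b>0$. Suppose $a$ is non-increasing on $\mathcal P$ and every chain satisfies
\begin{equation}\label{eq:chain}
b\sum_{j=1}^n(k_j-k_{j-1})X_j\le a_1 .
\end{equation}
Then the menu earns at most $\Phi_G(b)$.
\end{lemma}

\begin{proof}
Let $\hat k(y)=\sup\{k\in\mathcal P:X(k)>y\}$, with $\sup\emptyset=0$. Fix $k\in\mathcal P$. Let $O$ be the union of the open rectangles $(0,k')\times(0,X(k'))$ over all $k'\in\mathcal P$ with $k'\ge k$.

Take finitely many of these rectangles and discard each one that is contained in another. The rest have increasing widths and decreasing heights, so the area of their union is the sum in \eqref{eq:chain}. It is at most $a_1/b\le a(k)/b$. Every compact subset of $O$ is covered by finitely many rectangles, so $O$ has area at most $a(k)/b$.

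For $0<y<X(k)$ we have $\hat k(y)\ge k$, and the section of $O$ at height $y$ is $(0,\hat k(y))$. Hence $a(k)\ge b\int_0^{X(k)}\hat k(y)\,dy$. The profit from type $k$ is therefore at most
\[
S(X(k))-a(k)\le\int_0^{x^*}\bigl(S'(y)-b\hat k(y)\bigr)^+\mathbf 1_{\{k\le\hat k(y)\}}\,dy .
\]
Types outside $\mathcal P$ yield $0$ or $-a\le0$, so the bound on the right holds for them too. Integrate it with respect to $G$.
\end{proof}

\paragraph{From finitely many types to admissible distributions.} Call a finite menu \emph{strict} for a finite set of types if each of them has a unique $U^C$-maximizer in the menu and has $U^B>0$ there.

\begin{lemma}\label{lem:smooth}
Let $G_0$ have finite support in $[0,\bar k]$. Suppose a menu is strict for this support and earns $\pi$ under $G_0$ in timeline C. Then there are admissible $G_n$ such that $\liminf_n\Pi^C(G_n)\ge\pi$ and $\limsup_n\Phi_{G_n}(b)\le\Phi_{G_0}(b)$ for each $b>0$.
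\end{lemma}

\begin{proof}
Spread each atom smoothly over types within distance $1/n$ of it, and mix with the uniform distribution using weight $1/n$. By strictness, all types close to an atom behave like that atom. The profit from any type is bounded, so the profit of the menu tends to $\pi$ under any tie-breaking.

Next, $G_n(k)\le G_0(k+1/n)+1/n$. For $\sigma\le\gamma$ this gives
\[
G_n(k)(\sigma-bk)^+\le G_0(k+\tfrac1n)\bigl(\sigma-b(k+\tfrac1n)\bigr)^++\tfrac{b+\gamma}{n}.
\]
Thus $\Phi_{G_n}(b)\le\Phi_{G_0}(b)+(b+\gamma)x^*/n$.
\end{proof}

\section{Proofs for Section \ref{sec:screening}}

\begin{proof}[Proof of Theorem \ref{thm:AB}]
Fix $J\in\{A,B\}$ and write $b=b_J$ and $z=z^J$. By \eqref{eq:util}, participants $k<k'$ satisfy $k(z-z')\le a-a'\le k'(z-z')$. Hence $z\ge z'$ and $a\ge a'$. Along a chain, participation gives $a_n\ge k_nz_n$, so
\begin{equation}\label{eq:abel}
a_1\ge\sum_{j<n}k_j(z_j-z_{j+1})+k_nz_n=\sum_{j=1}^n(k_j-k_{j-1})z_j .
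\end{equation}
By \eqref{eq:z} and Lemma \ref{lem:area}, $\Pi^J(G)\le\Phi_G(b)$.

For the converse, the maximum in the definition of $\Phi_G(b)$ is attained by upper semicontinuity. It is positive on an interval of units $y$ with endpoints $0$ and $\bar y$. Let $k(y)$ be a maximizer there. If $y<y'$, adding the two optimality inequalities gives $G(k(y))\ge G(k(y'))$. If also $k(y)<k(y')$, the two values of $G$ would be equal and $k(y')$ would not be optimal. So $k(\cdot)$ is non-increasing.

Offer each $x\in[0,\bar y]$ at the price $\int_0^x(\gamma-bk(y))\,dy\ge0$. The utility of type $k$ is a positive multiple of $\int_0^x(k(y)-k)\,dy$, so she buys the units with $k(y)\ge k$. This deterministic menu earns $\Phi_G(b)$.

Finally, for admissible $G$ and $y<x^*$ the maximum is positive and attained at some $k>0$. It is therefore strictly decreasing in $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 1)]
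Here $\gamma=\nu=1$, $K=1+\mu$ and $a=X-T$. Fix $J\in\{A,B\}$ and let $b=b_J\in\{1,1+\rho\}$. On $[0,1/\rho]$ define
\[
W_D(x)=\frac{\rho}{1+\rho},\quad
W_P(x)=\min\Bigl\{\frac1{1+x},\frac2{3+(1-\rho)x}\Bigr\},\quad
W_L(x)=\min\Bigl\{\frac1{1+x},\frac23\Bigr\}.
\]
Write $W=W_{\mathcal K}$ and $I=I_{\mathcal K}=\int_0^{1/\rho}W$. We show that $J$ dominates C if and only if
\begin{equation}\label{eq:cond}
K\rho\ge b\qquad\text{and}\qquad bI\le1 .
\end{equation}

\emph{Step 1: Condition \eqref{eq:cond} is the one in the theorem.} We have $I_D=1/(1+\rho)$ and
\[
I_L=\frac13+\ln\frac{2(1+\rho)}{3\rho},\qquad
I_P=\int_0^1\frac{2\,du}{3+u+(3-u)\rho}-\ln\Bigl(1-\frac1{(1+\rho)^2}\Bigr).
\]
For $I_P$, split the integral at $x=1/(1+\rho)$ and substitute $u=(1+\rho)x$ in the first part. The result equals the left side of \eqref{eq:rhoP}.

Both $I_P$ and $I_L$ decrease strictly in $\rho$, from $\infty$ to $\frac13+\ln\frac43<1$. They equal one at $\rho_P$ and $\rho_L$ respectively. This settles $b=1$. For $b=1+\rho$, the first inequality in \eqref{eq:cond} reads $\mu\rho\ge1$. The second holds only in class $D$, because $W_P$ and $W_L$ exceed $W_D$ on $[0,1/\rho)$.

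\emph{Step 2: What participation implies.} Let $\phi(w)=\sup\{x\in[0,1/\rho]:W(x)\ge w\}$, with $\sup\emptyset=0$. Then $\phi$ is non-increasing, $\phi\le1/\rho$ and $\int_0^\infty\phi=I$.

Consider a type $k\in\mathcal P$ in timeline C with $a>0$. Lemma \ref{lem:risk} gives $r\ge\rho X>0$. Participation means $a\ge k(a+T^++r)$. Using $T^+\ge X-a$, we get
\[
a\ge k(X+r).
\]
Using instead $2T^+\ge T+\omega_m=X-a+r-\omega_g$ and $a\ge0$, we get
\[
2a\ge k(3r+X-\omega_g).
\]
In class $D$ we have $r=\rho X$, in class $P$ we have $\omega_g=\rho X$, and in class $L$ we have $\omega_g\le X$. In each case it follows that $kr/a\le W(X/r)$. Hence
\begin{equation}\label{eq:phi}
X\le r\,\phi(kr/a).
\end{equation}

\emph{Step 3: Sufficiency.} Assume \eqref{eq:cond} and take a chain. Proposition \ref{prop:ic} and $s\ge k$ give
\begin{equation}\label{eq:down}
a_j-a_{j+1}\ge Kk_j(r_j-r_{j+1})\ge0 .
\end{equation}
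In particular, $a$ is non-increasing on $\mathcal P$. We verify \eqref{eq:chain}. Since $a_j\ge k_jX_j$, all $a_j$ are positive unless the chain consists of the single type $0$, and that case is trivial.

Let $H(w)=\int_0^w\phi$ and define
\[
V(k,a,r)=aH(kr/a)=\int_0^k r\,\phi(ur/a)\,du .
\]
By \eqref{eq:phi} and the monotonicity of $\phi$,
\begin{equation}\label{eq:flow}
(k_j-k_{j-1})X_j\le V(k_j,a_j,r_j)-V(k_{j-1},a_j,r_j).
\end{equation}
Next put $w=k_jr_{j+1}/a_{j+1}$. Since $\phi$ is non-increasing, $H(w')\le H(w)+\phi(w)(w'-w)$ for all $w'\ge0$. Apply this to $w'=k_jr_j/a_j$ and use \eqref{eq:down}:
\begin{align*}
V(k_j,a_j,r_j)-V(k_j,a_{j+1},r_{j+1})
&\le(a_j-a_{j+1})\bigl[H(w)-w\phi(w)\bigr]+k_j(r_j-r_{j+1})\phi(w)\\
&\le(a_j-a_{j+1})\bigl[H(w)+(1/K-w)\phi(w)\bigr].
\end{align*}
If $w\ge1/K$, the last bracket is at most $I$. If $w<1/K$, it is at most $w/\rho+(1/K-w)/\rho=1/(K\rho)$. By \eqref{eq:cond} it is at most $1/b$ in both cases.

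Also $V(0,a_1,r_1)=0$ and $V(k_n,a_n,r_n)\le a_nI\le a_n/b$. Summing \eqref{eq:flow} over $j$ now gives
\[
\sum_{j=1}^n(k_j-k_{j-1})X_j\le\frac{a_n}{b}+\sum_{j<n}\frac{a_j-a_{j+1}}{b}=\frac{a_1}{b}.
\]
Lemma \ref{lem:area} and Theorem \ref{thm:AB} yield $\Pi^C(G)\le\Pi^J(G)$ for every $G$.

\emph{Step 4: If \eqref{eq:cond} fails, there is a template.} A \emph{template} consists of numbers $0=\xi_0<\xi_1<\dots<\xi_n$ and, for each $j\ge1$, the following data:
\begin{itemize}
\item a finite quantity lottery with mean $x_j>0$ and $\omega_g=g_j$, which is degenerate in classes $D$ and $P$;
\item numbers $\alpha_j$ and $R_j\ge g_j$, with $R_j=g_j$ in class $D$.
\end{itemize}
We require:
\begin{enumerate}
\item[(T1)] $R_1>\dots>R_n$, and $\alpha_j-\alpha_{j+1}=K\tau_j(R_j-R_{j+1})$ with $\xi_j<\tau_j<\xi_{j+1}$;
\item[(T2)] $\alpha_j>\xi_j\bigl(R_j+\max\{x_j,(x_j+R_j-g_j)/2\}\bigr)$;
\item[(T3)] $b\sum_j(\xi_j-\xi_{j-1})x_j>\alpha_1$.
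\end{enumerate}

Suppose first that $K\rho<b$. Pick $h>1$ with $K\rho h<b$. For $j\ge1$ let $\xi_j=h^j$, $x_j=h^{-j}$ and $R_j=g_j=\rho x_j$. Set $\alpha_n=2+\rho$ and define the other $\alpha_j$ by (T1). The right side of (T2) is $1+\rho$, so (T2) holds. The left side of (T3) is at least $nb(h-1)/h$, while $\alpha_1\le2+\rho+nK\rho(h-1)$. So (T3) holds for large $n$.

Suppose next that $bI>1$, so that $\mathcal K\ne D$. The region under the continuous, non-increasing function $W$ has area $I$. Approximating it from inside by a staircase, we find $1/\rho>x_1>\dots>x_n>0$ and strictly increasing $\xi_j\in(0,W(x_j))$ with $b\sum_j(\xi_j-\xi_{j-1})x_j>1$.

In class $P$ let $g_j=\rho x_j$. In class $L$ use Lemma \ref{lem:risk} to take $g_j$ slightly below $\min\{x_j,1\}$. Then $g_j<1$, and $1+\max\{x_j,(x_j+1-g_j)/2\}$ equals $1/W(x_j)$ or is arbitrarily close to it. So (T2) and (T3) hold with $\alpha_j=R_j=1$. Now set $R_j=1+\delta(n-j)$ and $\alpha_n=1$, and define the other $\alpha_j$ by (T1). For small $\delta>0$ the strict inequalities persist.

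\emph{Step 5: A template makes timeline C strictly better.} For small $\epsilon>0$ take the types $s_j=\epsilon\xi_j$, $j=0,\dots,n$. Distribute them according to
\[
G_0(k_j)=\frac{p}{1-bk_j},\qquad p=1-bk_n .
\]
Type $0$ has mass $p$, and type $j\ge1$ has mass $pb\epsilon(\xi_j-\xi_{j-1})(1+O(\epsilon))$. For $0\le\sigma\le1$ we have $\sigma-bk\le\sigma(1-bk)$, and hence $G_0(k)(\sigma-bk)^+\le p\sigma$. Therefore
\[
\Phi_{G_0}(b)\le pS(x^*).
\]

For $j\ge1$, combine the $j$th quantity lottery with a finite payment lottery of mean $x_j-\epsilon\alpha_j$ and risk $R_j-g_j$. The payment is deterministic if this risk is zero. By (T2) and Lemma \ref{lem:risk} we can arrange that $\alpha_j>\xi_j(R_j+T_j^+)$. Multiply all quantities $x$ and all payments by a small $\eta>0$, which also makes the quantities feasible. Contract $j$ then has $a_j=\eta\epsilon\alpha_j$ and $r_j=\eta R_j$, and type $s_j$ has $U^B>0$ there. By (T1), condition \eqref{eq:ladder} holds for these contracts.

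Add a deterministic contract for type $0$, with quantity $x^*$ and $a_0=\eta\epsilon\alpha_1+\eta^2>0$. Its risk $\rho x^*$ exceeds $r_1$. The type who is indifferent between it and contract 1 is $\eta^2/(K(\rho x^*-r_1))$, which lies in $(0,s_1)$ for small $\eta$. By Proposition \ref{prop:ic} the menu is strict.

Since $\kappa'(0)=0$, contracts $1,\dots,n$ cost $o(\eta)$ to produce. The menu therefore earns
\[
pS(x^*)+p\eta\epsilon\Bigl[b\sum_j(\xi_j-\xi_{j-1})x_j-\alpha_1+O(\epsilon)\Bigr]+o(\eta),
\]
where the $O(\epsilon)$ term does not depend on $\eta$. By (T3) we can fix $\epsilon$ so that the bracket is positive, and then fix $\eta$ so that the profit exceeds $pS(x^*)$. Lemma \ref{lem:smooth} and Theorem \ref{thm:AB} give an admissible $G$ with $\Pi^C(G)>\Pi^J(G)$.
\end{proof}

The next lemma is the rent extraction device for unequal weights.

\begin{lemma}\label{lem:extract}
Suppose $\gamma<1$, or $\gamma>1$ and $\mathcal K\ne D$. Fix a feasible quantity $\bar x>0$ and numbers $0\le\xi_1<\dots<\xi_n$. For small $\epsilon>0$ there is a menu with deterministic quantities which is strict for the types $k_j=\epsilon\xi_j$, and in which type $k_j$ chooses a contract with
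\[
x_j=\bar x+O(\epsilon),\qquad a_j=\epsilon b_B\bar x\xi_j+o(\epsilon).
\]
The menu does not depend on $\kappa$.
\end{lemma}

\begin{proof}
Let $x_j=\bar x-\epsilon b_B\bar x\xi_j/(1-\gamma)$. If $\gamma<1$, the $x_j$ decrease, and we use deterministic payments, so $r_j=\nu\rho x_j$. If $\gamma>1$, the $x_j$ increase, and we add payment risk of order $\epsilon$ so that $r_j=\nu\rho x_n+\epsilon(n-j)$. In both cases $r_1>\dots>r_n$ and $r_j=\nu\rho\bar x+O(\epsilon)$.

Set $a_j=\epsilon b_B\bar x\xi_j+e_j$, where $e_n=\epsilon^{3/2}$ and
\[
e_j-e_{j+1}=K\,\frac{s_j+s_{j+1}}2\,(r_j-r_{j+1}).
\]
Then $\epsilon^{3/2}\le e_j\le\epsilon^{3/2}+O(\epsilon^2)$. We have $X_j-T_j=(1-\gamma)x_j+a_j=(1-\gamma)\bar x+e_j$, so \eqref{eq:ladder} holds.

The mean payments tend to $\gamma\bar x>0$, so Lemma \ref{lem:risk} lets us take $T_j^+=T_j$. Then $z_j^B=b_B\bar x+O(\epsilon)$, and $a_j-k_jz_j^B=e_j+O(\epsilon^2)>0$.
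\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 2)]
Let $G_0$ put mass $1-p$ on $k=0$ and mass $p$ on $k=\epsilon$, where $0<p<\gamma/b_B$. By dominated convergence,
\[
\Phi_{G_0}(\gamma)=S(x^*)-\int_0^{x^*}\min\{pS'(y),\gamma\epsilon\}\,dy=S(x^*)-\gamma\epsilon x^*+o(\epsilon).
\]
Since $S'(x^*)=0$, the menu of Lemma \ref{lem:extract} with $\bar x=x^*$ earns $S(x^*)-pb_B\epsilon x^*+o(\epsilon)$. This is larger for small $\epsilon$. Apply Lemma \ref{lem:smooth} and Theorem \ref{thm:AB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 3)]
If $\bar\lambda\mu^m\le\mu^g$, then $\Gamma^C\le1\le\Gamma^A$ for all types. We use only $\Gamma^C\le\Gamma^A=\gamma(1-k)$.

In class $D$ we have $r=\nu\rho x$, so quantities are non-increasing along a chain by Proposition \ref{prop:ic}. Incentive compatibility gives
\[
t_j-t_{j+1}\le\Gamma^C(k_j)(x_j-x_{j+1})\le\gamma(1-k_j)(x_j-x_{j+1}).
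\]
That is, $a_j-a_{j+1}\ge\gamma k_j(x_j-x_{j+1})\ge0$. Participation gives $a_n\ge\gamma k_nx_n$. Summing as in \eqref{eq:abel} yields \eqref{eq:chain} with $b=\gamma$. Hence $\Pi^C\le\Pi^A$.

Conversely, let $\bar\lambda\mu^m>\mu^g$. Choose $k_1<\bar k$ with $\Gamma_1=\gamma(1-k_1)<1$. Let $k_2=k_1+\epsilon$ and $\Gamma_2=\Gamma_1-\gamma\epsilon$, and let $G_0$ give each type mass $1/2$. Fix the mean $m$. Let $x_1$ maximize $\Gamma_1x-\kappa(x)$, with value $\pi$. As in part 2),
\[
\Phi_{G_0}(\gamma)=\pi-\gamma\epsilon x_1+o(\epsilon).
\]
Put $x_2=(1-\Gamma_1)x_1/(1-\Gamma_2)<x_1$. Selling $x_j$ to type $k_j$ at price $\Gamma_jx_j$ would earn $\pi-\gamma\epsilon x_1/2+o(\epsilon)$. Fix $\epsilon$ so that this exceeds $\Phi_{G_0}(\gamma)$. Neither amount depends on $\rho$.

Now charge $t_j=\Gamma_jx_j-\delta_j$, where $\delta_2=\sqrt\rho$ and $\delta_1=\delta_2+K\tau\nu\rho(x_1-x_2)$ for some $\tau\in(s_1,s_2)$. Since $(1-\Gamma_1)x_1=(1-\Gamma_2)x_2$, condition \eqref{eq:ladder} holds. For small $\rho$ we have $t_j>0$ and $a_j-k_jz^B_j=\delta_j-k_j\nu\rho x_j>0$. The menu is then strict, and it still earns more than $\Phi_{G_0}(\gamma)$. Apply Lemma \ref{lem:smooth} to any $F$ with mean $m$ and small enough $\rho$.
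\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ratio}]
1) A participant in timeline C has $a\ge b_BkX$ by \eqref{eq:z}. She therefore yields at most $\int_0^{x^*}(S'(y)-b_Bk)^+dy$. Fix $\sigma=S'(y)>0$ and let $Q=\max_kG(k)(\sigma-\gamma k)^+$. Then
\[
\int(\sigma-b_Bk)^+dG(k)=b_B\int_0^{\sigma/b_B}G(k)\,dk\le b_B\int_0^{\sigma/b_B}\frac{Q\,dk}{\sigma-\gamma k}=Q\,(1+\beta)\ln\Bigl(1+\frac1\beta\Bigr).
\]
Integrate over $y$ and use Theorem \ref{thm:AB}.

\emph{A family of markets for 2) and 3).} Fix a small $\epsilon>0$. Define costs by $\kappa_N(0)=0$ and
\[
\kappa_N'(y)=\gamma\,y^{1/N}\Bigl(1-\epsilon+\frac{2y^N}{1+y^N}\Bigr).
\]
They correspond to $v_N(q)=\kappa_N^{-1}(cq)/m$, which satisfies our assumptions. It also satisfies the growth condition of \cite{duraj}, because $\kappa_N'(y)\le3\gamma y^{1/N}$. Here $x^*<1$, and $S'\to\gamma\epsilon$ boundedly on $(0,1)$ as $N\to\infty$.

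Given $0\le\xi_1<\dots<\xi_n<1$, let $k_j=\epsilon\xi_j$ and $G_0(k_j)=p/(1-\xi_j)$, where $p=1-\xi_n$. Write $p\Delta_j$ for the mass of type $j$. As $N\to\infty$, we have $\Phi_{G_0}(\gamma)\to p\gamma\epsilon$, and a contract with deterministic quantity $x\le1$ earns $\gamma\epsilon x-a$ in the limit. By Lemma \ref{lem:smooth}, any strict menu of such contracts shows that
\begin{equation}\label{eq:test}
\sup_{v,G}\frac{\Pi^C}{\Pi^A}\ \ge\ \sum_j\Delta_j\Bigl(x_j-\frac{a_j}{\gamma\epsilon}\Bigr).
\end{equation}

2) Take a grid with $\xi_1=0$ and $\xi_n=1/(1+\beta)$, and use Lemma \ref{lem:extract} with $\bar x<1$. Let $\epsilon\to0$, then $\bar x\to1$, and then let the mesh of the grid tend to zero. The right side of \eqref{eq:test} tends to
\[
1+\int_0^{1/(1+\beta)}\frac{1-(1+\beta)\xi}{(1-\xi)^2}\,d\xi=(1+\beta)\ln\Bigl(1+\frac1\beta\Bigr).
\]

3) The upper bound follows from 1). For the lower bound, let $\rho$ be small and put $h=1/\ln(1/\rho)$. Take a grid with $\xi_1=1-h$ and $\xi_n=1-\rho$, so that $\sum_j\Delta_j=1/\rho$. Use deterministic contracts with $x_j=\xi_1/\xi_j$ and $a_n=\epsilon(\xi_1+2\rho)$, and define the other $a_j$ by \eqref{eq:ladder}.

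Since $s_n\le2\epsilon$ for $\epsilon\le1/2$,
\[
k_j(1+\rho)x_j=\epsilon(1+\rho)\xi_1<a_j\le\epsilon\bigl(\xi_1+(2+2K)\rho\bigr).
\]
Payments are positive for small $\epsilon$, so the menu is strict. Moreover, $x_j-\xi_1\ge\xi_1(1-\xi_j)$. The right side of \eqref{eq:test} is therefore at least $\xi_1\sum_j\Delta_j(1-\xi_j)-2-2K$. As the mesh tends to zero, this tends to
\[
(1-h)\bigl(1+\ln(h/\rho)\bigr)-2-2K=(1-o(1))\ln(1/\rho).\qedhere
\]
\end{proof}

\end{appendices}

\end{document}
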